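\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
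\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\Wh}{Wh}

\title[Bessel and Fourier--Jacobi models over $\fo_l$]{On Bessel and Fourier--Jacobi models for classical groups over $\fo_l$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate Whittaker space, Gan--Gross--Prasad problem, finite local rings, Jordan decomposition}
\subjclass[2020]{Primary: 20G25, Secondary: 20C15, 22E50}

\begin{document}

\begin{abstract}
Let $\fo_l$ be the quotient of length $l$ of the ring of integers in a local field of odd residue characteristic. We study the Gan--Gross--Prasad multiplicities of the general linear, unitary, orthogonal and symplectic groups over $\fo_l$, in every rank and corank. For $l\ge2$ we prove that the multiplicity of any pair of irreducible representations is the product of the multiplicities of their Jordan components. For representations of Howe type we compute it, by an explicit recursion, from multiplicities over finite fields. We deduce an interlacing law, a multiplicity one theorem, and a closed formula for regular semisimple representations.
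\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Fix a non-archimedean local field $F$ with ring of integers $\fo$, uniformizer $\varpi$ and residue field $k$ of odd order $q$, and put $\fo_l=\fo/(\varpi^l)$. No further condition on $F$ or $q$ is imposed.

Let $V$ and $W$ be unimodular lattices of the same kind: orthogonal, symplectic, or Hermitian over a quadratic \'etale $\fo$-algebra. Let $G(V)$ and $G(W)$ be their connected isometry groups. The algebra $\fo\times\fo$ gives general linear groups, and we call this case \emph{split}. Put $d=\rk V-\rk W$, and assume that $d$ is odd in the orthogonal case. For $d\ge0$, Gan, Gross and Prasad \cite{GGP1} define a subgroup $H=G(W)\ltimes N$ of $G(V)$, with $N$ unipotent, and a representation $\nu$ of $H$. It is a character if $d$ is odd (the Bessel case) and a Weil representation if $d$ is even (the Fourier--Jacobi case); see Section \ref{models}. For representations $\pi$ of $G(V)(\fo_l)$ and $\sigma$ of $G(W)(\fo_l)$, put
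\[
m_l(\pi,\sigma)=\dim\Hom_{H(\fo_l)}(\pi,\sigma\otimes\nu).
\]
For $d<0$ the roles of $\pi$ and $\sigma$ are exchanged. When $d=0$ these numbers describe the tensor product with the Weil representation $\omega_l$, and when $d=1$ they describe restriction to $G(W)$. When $d\ge2$ they give the decomposition of the degenerate Whittaker space $\Hom_N(\nu,\pi)$ under $G(W)(\fo_l)$.

\begin{question}\label{Q}
What is $m_l(\pi,\sigma)$ for irreducible $\pi$ and $\sigma$?
\end{question}

For $l=1$ this was studied by Thoma \cite{Th}, Reeder \cite{Re}, Gan--Gross--Prasad \cite{GGP2} and Liu--Wang \cite{LW}. Wang \cite{Wa} reduced it, through Lusztig's Jordan decomposition, to the case of unipotent representations.

Much less is known for $l\ge2$. Patel and Singla \cite{PS} treated the Whittaker model of $\GL_n(\fo_l)$, which is the case $W=0$. Parashar and Patel \cite{PP1} determined the degenerate Whittaker space of a strongly cuspidal representation of $\GL_4(\fo_2)$ and showed that it is multiplicity free. This verifies a case of a conjecture of Prasad modelled on \cite{Pr}. In \cite{PP2} they treated some induced representations of the same group. As they point out, their setting is essentially the Bessel model for $(\SO_6,\SO_3)$, and this observation is the starting point of the present paper. In related directions, Hu and Nelson \cite{HN} studied test vectors for $\GL_{n+1}\times\GL_n$ at even level when the parameters have no common eigenvalue, and Liu and Nie \cite{LN2} computed the periods of higher Deligne--Lusztig representations over symmetric subgroups.

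Let $l\ge2$. The last congruence subgroup acts on an irreducible representation $\pi$ through an orbit of characters, which we regard as an adjoint orbit in $\fg(V)(k)$. The semisimple part $s$ of an element of this orbit splits $V$ into eigenlattices $V_\lambda$, each defined over an unramified extension of $\fo$. The \emph{Jordan decomposition} attaches to $\pi$ irreducible representations $\pi_\lambda$ of the groups $G(V_\lambda)$, again over rings of length $l$, and these determine $\pi$. The orbit of $\pi_\lambda$ is $\lambda$ plus a nilpotent orbit. For $\GL_n$ such a decomposition is due to Hill \cite{Hi}, and Chen \cite{Ch} made it explicit for even $l$. Section \ref{jordan} gives the form that we need.

Our main theorem has no hypothesis on the representations.

\begin{theorem}\label{A}
Let $l\ge2$. For all irreducible representations $\pi$ of $G(V)(\fo_l)$ and $\sigma$ of $G(W)(\fo_l)$,
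\[
m_l(\pi,\sigma)=\prod_\lambda m_l(\pi_\lambda,\sigma_\lambda).
\]
\end{theorem}

The coranks $d_\lambda=\rk V_\lambda-\rk W_\lambda$ may have either sign and either parity, so Bessel and Fourier--Jacobi factors occur together. For symplectic groups the model depends on a square class, and the class to be used on the right is given by \eqref{clambda}.

The factors with a non-zero nilpotent part are not evaluated here. Even the construction of all the representations with nilpotent orbit is believed to be intractable; see \cite{AOPS,Ch}. We do evaluate the remaining factors. Suppose that the orbits of $\pi$ and $\sigma$ are semisimple. There is then a character $\eta_\lambda$ of the determinant such that
\[
\pi_\lambda=\eta_\lambda\otimes\pi'_\lambda,\qquad \sigma_\lambda=\eta_\lambda\otimes\sigma'_\lambda,
\]
where $\pi'_\lambda$ and $\sigma'_\lambda$ come from length $l-1$. For $d=0$ we need a second multiplicity,
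\[
w_l(\pi,\sigma)=\dim\Hom_{G(V)(\fo_l)}(\pi,\sigma\otimes\omega_{l-1}).
\]
Here $\omega_0$ is trivial, so $w_1(\pi,\sigma)$ is $1$ if $\pi\cong\sigma$ and $0$ otherwise. For a unitary or general linear group, let $\chi$ denote the quadratic character of the determinant.

\begin{theorem}\label{B}
Let $l\ge2$, and let $\pi$ and $\sigma$ be irreducible with semisimple orbits. Then
\[
m_l(\pi_\lambda,\sigma_\lambda)=
\begin{cases}
0&\text{if }|d_\lambda|\ge2,\\
m_{l-1}(\pi'_\lambda,\sigma'_\lambda)&\text{if }|d_\lambda|=1,\\
w_{l-1}(\pi'_\lambda,\sigma'_\lambda)&\text{if $d_\lambda=0$ and $V_\lambda$ is not split},\\
2m_{l-1}(\pi'_\lambda,\chi\otimes\sigma'_\lambda)-w_{l-1}(\pi'_\lambda,\sigma'_\lambda)&\text{if $d_\lambda=0$ and $V_\lambda$ is split}.
\end{cases}
\]
If $d=0$, then $w_l(\pi,\sigma)=\prod_\lambda m_{l-1}(\pi'_\lambda,\sigma'_\lambda)$ when all $d_\lambda$ vanish, and $w_l(\pi,\sigma)=0$ otherwise.
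\end{theorem}

Say that an irreducible representation $\pi$ is \emph{of Howe type} if $l=1$, or if its orbit is semisimple and every $\pi'_\lambda$ is of Howe type. This is the class produced by the constructions of Howe \cite{Ho} and Yu \cite{Yu} from unramified data, with an arbitrary representation of a finite reductive group at the bottom. Its relation to higher Deligne--Lusztig representations, which we do not use, is described in \cite{Ni,LN1}. For representations of Howe type, Theorems \ref{A} and \ref{B} reduce Question \ref{Q} completely to the case $l=1$.

The outcome can be read on a rooted tree. The root carries $(\pi,\sigma)$, its children carry the pairs $(\pi'_\lambda,\sigma'_\lambda)$, and so on for $l-1$ steps. A vertex $v$ carries lattices $V_v,W_v$, not both zero, and representations $\pi_v,\sigma_v$. At the leaves these are representations of groups over finite fields. Put $d_v=\rk V_v-\rk W_v$. Define $\delta(v)=0$ if $v$ is the root or $d_v\ne0$, and $\delta(v)=1+\delta(\text{parent of }v)$ otherwise.

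\begin{theorem}\label{Cthm}
Let $\pi$ and $\sigma$ be of Howe type.
\begin{enumerate}[label=(\alph*)]
\item If $m_l(\pi,\sigma)\neq0$, then $|d_v|\le1$ for every vertex $v$ other than the root.
\item Assume that the condition in (a) holds and that no vertex with $d_v=0$ is split. If some vertex with odd $\delta$ has a child $v$ with $d_v\ne0$, then $m_l(\pi,\sigma)=0$. Otherwise
\[
m_l(\pi,\sigma)=\prod_{\substack{v\text{ leaf}\\ \delta(v)\text{ even}}}m_1(\pi_v,\sigma_v)\prod_{\substack{v\text{ leaf}\\ \delta(v)\text{ odd}}}\dim\Hom(\pi_v,\sigma_v).
\]
\item If no vertex with $d_v=0$ is split and the groups at the leaves are tori, then $m_l(\pi,\sigma)\le1$.
\end{enumerate}
\end{theorem}

Part (a) is an ultrametric form of the interlacing law for compact Lie groups. A vertex is a ball in the space of parameters, and in each ball the numbers of parameters of $\pi$ and of $\sigma$ must differ by at most one.

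Call $\pi$ \emph{regular semisimple} if the centraliser of $s$ is a torus, so that the $\pi_\lambda$ are characters. Strongly cuspidal representations of $\GL_n(\fo_l)$ are of this kind. The conductor of a character is the least $n\ge0$ such that it is trivial on the $n$-th congruence subgroup, the $0$-th being the whole group.

\begin{corollary}\label{D}
Let $l\ge2$, and let $\pi$ and $\sigma$ be regular semisimple. For each $\lambda$ with $\rk V_\lambda=\rk W_\lambda=1$, let $n_\lambda$ be the conductor of $\pi_\lambda\sigma_\lambda^{-1}\chi^l$. Then, with $\lambda$ running over these eigenvalues,
\[
m_l(\pi,\sigma)=\prod_{\lambda\text{ split}}(l-n_\lambda+1)\prod_{\lambda\text{ not split}}\frac{1+(-1)^{l-n_\lambda}}2 .
\]
\end{corollary}

The paper is arranged as follows. Section \ref{S2} defines the models and the Jordan decomposition. In Section \ref{S3} we attach a vector space $Q_l(M)$ to any exact symplectic scheme $M$ over $\fo$, and show that the Jordan decomposition corresponds to taking a symplectic cross-section. In Section \ref{S4} we realise each model as $Q_l(M)$, where $M$ is described by an operation on torsion modules over a polynomial ring. This operation is local on the affine line, and Theorem \ref{A} is deduced from that in Section \ref{S5}. Section \ref{S6} proves a projection formula for the Jordan decomposition and the remaining results.

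Several of the ideas have earlier sources. The view of these models as quantizations of Hamiltonian spaces is that of \cite{BZSV,GW}, and cross-sections come from Guillemin--Sternberg \cite{GS}. The functor $Q_l$ combines the lattice model of the Weil representation with the linear quantization of \cite{Ge,GH}. For general linear groups over $\C$, a factorization of the relevant varieties is known from the theory of bow varieties \cite{NT}. What allows us to use this geometry is that $Q_l$ is functorial for non-linear isomorphisms. It needs neither a polarization nor an exponential map, so no lower bound on the residue characteristic arises.

\section{Preliminaries}\label{S2}

Fix a character $\psi$ of $F$ which is trivial on $\fo$ but not on $\varpi^{-1}\fo$, and put $\psi_l(x)=\psi(\varpi^{-l}x)$. Over an unramified extension we use $\psi\circ\tr$ and the same $\varpi$. For $l\ge2$ we write
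\[
a=\lfloor l/2\rfloor,\qquad b=\lceil l/2\rceil,
\]
so that $a\geq1$, $a+b=l$ and $3a\ge l$.

\subsection{Classical groups}
Let $\fO$ be $\fo$ or a quadratic \'etale $\fo$-algebra, with its involution $x\mapsto\bar x$, and let $\eps=\pm1$. A \emph{space} is a free $\fO$-module $V$ of finite rank with a unimodular $\eps$-Hermitian form $(\,,)$, linear in the second variable. We write $\Isom(V)$ for its isometry group scheme, $G(V)$ for the identity component and $\fg(V)$ for the Lie algebra. The form
\[
B(X,X')=\tfrac12\tr_\fo(XX'\mid V)
\]
on $\End_\fO(V)$ is perfect on $\fg(V)$. We use the Cayley transform $\cay(Z)=(1+Z/2)(1-Z/2)^{-1}$. In Sections \ref{jordan} and \ref{S3}, $G$ is any product of groups $G(V)$, and $K^i$ is the kernel of $G(\fo_l)\to G(\fo_i)$.

\subsection{Weil representations}
Let $(T,\Omega)$ be a symplectic space over $k$. A \emph{Heisenberg module} for $T$ is a complex vector space with operators $\rho(y)$, $y\in T$, such that $\rho(0)=1$ and
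\[
\rho(y)\rho(y')=\psi_1\bigl(\tfrac12\Omega(y,y')\bigr)\rho(y+y').
\]
There is one irreducible Heisenberg module $\cH(T)$. The Weil representation makes $\cH$ a functor for symplectic isomorphisms. With G\'erardin's normalisation it has the following standard properties \cite[\S2]{Ge}, \cite{GH}. Here $\sgn$ is the quadratic character of $k^\times$.
\begin{enumerate}[label=(W\arabic*)]
\item $\cH$ takes orthogonal sums to tensor products and $(T,-\Omega)$ to the complex conjugate of $\cH(T,\Omega)$. It is compatible with restriction of scalars.
\item If $I\subset T$ is isotropic, then $\cH(T)^I\cong\cH(I^\perp/I)\otimes\sgn(\det_I)$ under the stabiliser of $I$.
\item $\cH(T)\otimes\cH(T)^\vee\cong\C[T]$. In particular the character of $\cH(T)$ has no zeros.
\end{enumerate}
For a unimodular symplectic $\fo$-lattice $(T,\Omega)$, we write $\omega_l(T,\Omega)$ for the corresponding Heisenberg module over $\fo_l$, formed with $\psi_l$, together with its action of $\Sp(T)(\fo_l)$. Thus $\omega_0$ is trivial and $\omega_1=\cH(T_k)$. For $l\ge2$ the precise definition is in Section \ref{weil}.

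\subsection{The models}\label{models}
A \emph{triple} $(V,W,c)$ consists of two spaces with the same $\fO$ and $\eps$ and a unit $c\in\fO^\times$ such that
\[
\bar c=-\eps(-1)^dc,\qquad d=\rk V-\rk W.
\]
In the orthogonal case we also require $c\equiv\det V\det W$ modulo squares.

Let $d\ge0$. Let $Z_d$ have basis $e_0,\dots,e_{d-1}$, where $(e_i,e_j)=(-1)^i\eps/c$ if $i+j=d-1$ and $(e_i,e_j)=0$ otherwise. Spaces are classified by their rank and, in the orthogonal case, their determinant. So we may identify $V$ with $W\perp Z_d$. Give $W$ weight $0$ and $e_i$ weight $d-1-2i$. This grades $\fg=\fg(V)$. Define $\zeta\in\fg_{-2}$ by $\zeta W=0$ and $\zeta e_i=e_{i+1}$, with $e_d=0$.

Let $N$, respectively $N_2$, be the group of $g\in G(V)$ such that $g-1$ raises weights by at least $1$, respectively $2$. Put $H=G(W)\ltimes N$. We define $\nu$ as follows.
\begin{itemize}
\item If $d$ is odd, then $N=N_2$, and $\nu$ is the character that is trivial on $G(W)$ and equals $\psi_l(B(\zeta,g-1))$ on $N_2$.
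\item If $d\ge2$ is even, then $\Omega_\zeta(y,y')=B(\zeta,[y,y'])$ is unimodular on $\fg_1\cong W$, and $\nu=\omega_l(\fg_1,\Omega_\zeta)$. The group $N_2$ acts by the same character as above, $\cay(\fg_1)$ acts by the Heisenberg operators, and $G(W)$ acts through $\Sp(\fg_1)$.
\item If $d=0$, then $N=1$ and $\nu=\omega_l(W,\Omega_c)$, where $\Omega_c=\tr_{\fO/\fo}(c^{-1}(\,,))$. This is the representation $\omega_l$ of the introduction.
\end{itemize}
This defines $m_l(\pi,\sigma)$. It does not depend on the identification $V\cong W\perp Z_d$, because in the orthogonal case $1_W\oplus-1_{Z_d}$ has determinant $-1$ and preserves $(H,\nu)$. It depends on $c$ only modulo the elements $x\bar x$, so $c$ matters only for symplectic groups. For $d<0$ we define $m_l(\pi,\sigma)$ to be $m_l(\sigma,\pi)$ for the triple $(W,V,\eps/c)$.

\subsection{Jordan decomposition}\label{jordan}
Let $s\in\fg(V)(k)$ be semisimple. Choose $e$ with $s^{q^e}=s$. If $X\in\fg(V)$ lifts $s$, then $\lim_j X^{q^{ej}}$ lies in $\fg(V)$, because $q$ is odd. It is a lift satisfying the same equation, and we denote it again by $s$.

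Give $\fO[t]/(t^{q^e}-t)$ the involution with $\bar t=-t$, and write it as a product of indecomposable algebras with involution $\fO_\lambda$. Here $\lambda$ denotes the image of $t$. The fixed ring $\fo_\lambda$ is an unramified extension of $\fo$. The algebra $\fO_\lambda$ is quadratic \'etale over $\fo_\lambda$, except when $\fO=\fo$ and $\lambda=0$. Now $V$ is an orthogonal sum of $\fO_\lambda$-modules $V_\lambda$, and the form on $V_\lambda$ is $\tr_{\fO_\lambda/\fO}$ of a unique $\eps$-Hermitian form over $\fO_\lambda$. The centraliser of $s$ is
\[
L=\prod_\lambda\operatorname{Res}_{\fo_\lambda/\fo}G(V_\lambda).
\]
Write $\fg=\fl\oplus\fm$ with $\fm=\fl^\perp$, and let $\cN$ be the set of nilpotent elements of $\fl(k)$. For $\xi\in s+\cN$ the map $\ad\xi$ is invertible on $\fm_k$, so $\Omega_\xi(y,y')=B(\xi,[y,y'])$ is a symplectic form on $\fm_k$.

Let $l\ge2$. The characters of $K^b$ are $1+Z\mapsto\psi_l(B(\xi,Z))$ with $\xi\in\fg(\fo_a)$, and those of $K^{l-1}$ are indexed in the same way by $\fg(k)$. A representation $\Pi$ of $G(\fo_l)$ has \emph{class} $s$ if every character of $K^{l-1}$ in it is conjugate to an element of $s+\cN$. For any $\Pi$, let $\Pi^\circ$ be the sum of the $K^b$-eigenspaces for those $\xi\in\fl(\fo_a)$ that reduce into $s+\cN$. It is stable under $L(\fo_l)K^a$.

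If $l$ is even, put $J_s\Pi=\Pi^\circ$. If $l$ is odd, let $\Pi^\circ_\xi$, for $\xi\in s+\cN$, be the $K^{l-1}$-eigenspaces in $\Pi^\circ$. We have
\[
\cay(\varpi^ay)\cay(\varpi^ay')=\cay(\varpi^a(y+y'))\bigl(1+\tfrac12\varpi^{l-1}[y,y']\bigr),
\]
so the operators $\cay(\varpi^ay)$, $y\in\fm$, make $\Pi^\circ_\xi$ a Heisenberg module for $(\fm_k,\Omega_\xi)$. Put
\[
J_s\Pi=\bigoplus_{\xi\in s+\cN}\Hom_{\fm_k}\bigl(\cH(\fm_k,\Omega_\xi),\Pi^\circ_\xi\bigr).
\]
In both cases $J_s\Pi$ is a representation of $L(\fo_l)$.

\begin{lemma}\label{J}
The functor $J_s$ is an equivalence from the representations of $G(\fo_l)$ of class $s$ to the representations of $L(\fo_l)$ of class $s$. It kills the other classes, and it commutes with external tensor products. Moreover $J_{-s}(\Pi^\vee)\cong(J_s\Pi)^\vee$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of $\xi\in\fl(\fo_a)$ reducing into $s+\cN$. Then $G(\fo_a)\times^{L(\fo_a)}\Xi$ maps bijectively onto the set of elements of $\fg(\fo_a)$ whose reduction has semisimple part conjugate to $s$. For $a=1$ this is the uniqueness of the Jordan decomposition in $\fg(k)$. The general case follows by Hensel's lemma, since $\ad\xi$ is invertible on $\fm$. By Clifford theory, $\Pi\mapsto\Pi^\circ$ is therefore an equivalence onto the representations of $L(\fo_l)K^a$ lying over $\Xi$.

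Every element of $L(\fo_l)K^a$ is uniquely a product of elements of $L(\fo_l)$ and $\cay(\varpi^a\fm)$, and $\cay(\varpi^b\fm)$ acts trivially on these representations. This settles the even case. In the odd case, such a representation is the same as a representation of $L(\fo_l)$ of class $s$ with an equivariant family of Heisenberg module structures on its eigenspaces. Hence $E\mapsto\bigoplus_\xi E_\xi\otimes\cH(\fm_k,\Omega_\xi)$ gives the inverse functor. The last assertions follow from the definition and (W1).
\end{proof}

For $\pi$ irreducible of class $s$, we define the Jordan components by $J_s\pi=\boxtimes_\lambda\pi_\lambda$. If the orbit of $\pi$ is semisimple, then the orbit of $\pi_\lambda$ is $\{\lambda\}$. When $\fO_\lambda\ne\fo_\lambda$, the corresponding character of the last congruence subgroup factors through the determinant. We extend it to a character of the norm one group of $\fO_\lambda/(\varpi^l)$, and let $\eta_\lambda$ be the composite with the determinant. When $\fO_\lambda=\fo_\lambda$ we put $\eta_\lambda=1$.

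Now let $(V,W,c)$ be a triple, and let $s\in\fg(V)$ and $s'\in\fg(W)$ be lifts as above. Define $c_\lambda\in\fO_\lambda^\times$ by the Laurent expansion
\begin{equation}\label{clambda}
c\,\frac{\det(t-s)}{\det(t-s')}=c_\lambda(t-\lambda)^{d_\lambda}+\text{higher powers of }t-\lambda .
\end{equation}
The involution multiplies the left side by $-\eps$ and $t-\lambda$ by $-1$. Hence $\bar c_\lambda=-\eps(-1)^{d_\lambda}c_\lambda$. In the orthogonal case the form $(\cdot,s\,\cdot)$ is alternating and unimodular on $V_0^\perp$, so $\det(s|V_0^\perp)\equiv\det V_0^\perp$ modulo squares. The same holds for $W$, and therefore $c_0\equiv\det V_0\det W_0$. Thus each $(V_\lambda,W_\lambda,c_\lambda)$ is a triple over $\fo_\lambda$. These are the triples meant in the introduction.

\section{The spaces $Q_l(M)$}\label{S3}

In this section $l\ge2$. A \emph{phase space} is a smooth $\fo$-scheme $M$ of finite type with a $1$-form $\alpha$ such that $d\alpha$ is a perfect pairing on the tangent bundle.

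\subsection{Definition}
Let $x,y\in M(\fo)$ be congruent modulo $\varpi^a$. Write $\alpha=\sum f_i\,dg_i$ near their common reduction, and put
\[
S(x,y)=\sum_i\tfrac12\bigl(f_i(x)+f_i(y)\bigr)\bigl(g_i(y)-g_i(x)\bigr)\in\fo_l .
\]
In any local coordinates, Taylor expansion at the midpoint gives $S(x,y)=\alpha_{(x+y)/2}(y-x)$, because $3a\ge l$. Thus $S$ depends neither on the coordinates nor on the expression for $\alpha$. It makes sense for any $1$-form on a smooth scheme and is compatible with pull-back. For three congruent points, the definition gives
\begin{equation}\label{tri}
S(x,y)+S(y,z)-S(x,z)=\tfrac12\,d\alpha(y-x,z-y).
\end{equation}

Let $P(M)$ be the space of functions $\Phi:M(\fo)\to\C$ such that
\[
\Phi(x)=\psi_l(S(x,y))\,\Phi(y)\qquad\text{whenever }x\equiv y\pmod{\varpi^b}.
\]
By \eqref{tri}, this is the space of sections of a line bundle on the finite set $M(\fo_b)$. It is a direct sum of spaces $P(M)_{\bar x}$, with $\bar x\in M(k)$.

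If $l$ is odd and $v\in T_{\bar x}M$, define an operator on $P(M)_{\bar x}$ by
\[
(\rho(v)\Phi)(x)=\psi_l(S(x,y))\,\Phi(y),\qquad y\equiv x+\varpi^av\pmod{\varpi^b}.
\]
By \eqref{tri} it is well defined, and these operators make $P(M)_{\bar x}$ a Heisenberg module for $(T_{\bar x}M,d\alpha)$.

\begin{definition}
Put $Q_l(M)=\bigoplus_{\bar x\in M(k)}Q_l(M)_{\bar x}$, where
\[
Q_l(M)_{\bar x}=\begin{cases}P(M)_{\bar x}&\text{if $l$ is even},\\ \Hom_{T_{\bar x}M}\bigl(\cH(T_{\bar x}M),P(M)_{\bar x}\bigr)&\text{if $l$ is odd}.\end{cases}
\]
\end{definition}

This is a functor for isomorphisms preserving $\alpha$, and $Q_l(M)_{\bar x}$ depends only on the formal neighbourhood of $\bar x$. By (W1), it takes products to tensor products and $(M,-\alpha)$ to the complex conjugate of $Q_l(M)$. It is unchanged by unramified Weil restriction, with the form $\tr\alpha$. If $\alpha$ is replaced by $\alpha+df$, then multiplication by $\psi_l(-f)$ identifies the old space with the new one.

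Suppose that $G$ acts on $M$ and preserves $\alpha$. Then $G(\fo_l)$ acts on $P(M)$ by $(g\Phi)(x)=\Phi(g^{-1}x)$, and hence on $Q_l(M)$. The moment map $\mu:M\to\fg$ is defined by $B(\mu(x),Z)=\alpha(Z\cdot x)$. The pull-back of $\alpha$ by $g\mapsto gx$ is $B(\mu(x),g^{-1}dg)$. Computing $S$ in Cayley coordinates, we get $S(x,\cay(Z)x)=B(\mu(x),Z)$ for $Z\in\varpi^a\fg$. Therefore, for $y\in\fg$,
\begin{align}
(\cay(\varpi^by)\Phi)(x)&=\psi_l\bigl(\varpi^bB(\mu(x),y)\bigr)\Phi(x),\label{mom1}\\
(\rho(y\cdot\bar x)\cay(\varpi^ay)\Phi)(x)&=\psi_l\bigl(\varpi^aB(\mu(x),y)\bigr)\Phi(x)\qquad(l\text{ odd}).\label{mom2}
\end{align}
In particular, $K^{l-1}$ acts on $Q_l(M)_{\bar x}$ by the character $\mu(\bar x)$.

\subsection{Cotangent bundles, reduction and cross-sections}

\begin{lemma}\label{cot}
Let $G$ act on a smooth $\fo$-scheme $X$. Suppose that a nowhere vanishing top form on $X$ transforms by a character $\Delta$ of $G$. Then $Q_l(T^*X)\cong\C[X(\fo_l)]\otimes(\sgn\Delta)^l$.
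\end{lemma}

\begin{proof}
Let $P'$ be the space of functions on $T^*X(\fo)$ such that $\Phi(x,\xi)=\psi_l(\xi(y-x))\Phi(y,\xi')$ whenever $y\equiv x$ modulo $\varpi^b$ and $(y,\xi')\equiv(x,\xi)$ modulo $\varpi^a$. The Fourier transform along the fibres of $X(\fo_l)\to X(\fo_b)$,
\[
\Phi(x,\xi)=\sum_{y\equiv x\ (\varpi^b)}\psi_l(\xi(y-x))\,\phi(y),
\]
is an equivariant isomorphism $\C[X(\fo_l)]\to P'$. For even $l$ we have $P'=Q_l(T^*X)$. For odd $l$ we have $P'_{\bar x}=P(T^*X)_{\bar x}^I$, where $I$ is the vertical Lagrangian. By (W2) this gives $P'\cong Q_l(T^*X)\otimes\sgn\Delta$.
\end{proof}

\begin{lemma}\label{red}
Let $G$ act on a phase space $M$, preserving $\alpha$. Let $U\subset G$ be a smooth unipotent subgroup with $U=\cay(\mathfrak u)$, and let $\nu_0:U\to\mathbb G_a$ be a homomorphism with $\nu_0\circ\cay=d\nu_0$. Let $C\subset M$ be defined by $B(\mu,\cdot)|_{\mathfrak u}=d\nu_0$. Suppose that $M'\subset C$ is a closed subscheme such that $U\times M'\to C$ is an isomorphism.

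Then $(M',\alpha|_{M'})$ is a phase space, and the $\psi_l\circ\nu_0$-eigenspace of $U(\fo_l)$ in $Q_l(M)$ is isomorphic to $Q_l(M')$. The isomorphism can be chosen equivariant for any subgroup of $G(\fo)$ that preserves $U$, $\nu_0$ and $M'$ and has determinant $1$ on $\mathfrak u$.
\end{lemma}

\begin{proof}
The action on $C$ is free, so the map $M\to\mathfrak u^*$ is smooth along $C$. At a point $\bar x$ of $M'$, the space $I=\mathfrak u\cdot\bar x$ satisfies $I^\perp=T_{\bar x}C=I\oplus T_{\bar x}M'$. Thus $M'$ is a phase space.

By \eqref{mom1}, only the points of $C(k)$ contribute to the eigenspace, and $M'(k)$ represents their free $U(k)$-orbits. Fix $\bar x\in M'(k)$, and let $P_1\subset P(M)_{\bar x}$ be the eigenspace for $U(\fo_l)\cap K^1$. For even $l$, the elements of $P_1$ are supported on $C(\fo_b)$ by \eqref{mom1}. For odd $l$, \eqref{mom2} shows that the elements of $P_1$ with this support are exactly the $I$-invariant ones. We have $C(\fo_b)=U(\fo_b)\times M'(\fo_b)$, and $U\cap K^b$ acts by $\psi_l\circ\nu_0$ on the lines over this set. So restriction identifies $P_1$, respectively $P_1^I$, with $P(M')_{\bar x}$. For odd $l$, (W2) then gives
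\[
\Hom\bigl(\cH(T_{\bar x}M),P_1\bigr)\cong\Hom\bigl(\cH(T_{\bar x}M'),P_1^I\bigr)=Q_l(M')_{\bar x}.\qedhere
\]
\end{proof}

\begin{proposition}\label{cross}
Let $G$ act on a phase space $M$, preserving $\alpha$, and let $s$ and $L$ be as in Section \ref{jordan}. Let $M_L$ be the open subscheme of $\mu^{-1}(\fl)$ on which $\ad\mu$ is invertible on $\fm$. Then $M_L$ is a phase space, and as representations of $L(\fo_l)$,
\[
J_sQ_l(M)\cong\bigoplus_{\mu(\bar x)\in s+\cN}Q_l(M_L)_{\bar x}.
\]
\end{proposition}

\begin{proof}
Cartan's formula gives $d\alpha(y\cdot x,\cdot)=-B(d\mu,y)$. Hence $d\alpha(y\cdot x,y'\cdot x)=-B(\mu(x),[y,y'])$. Along $M_L$ this form is perfect on $\fm$. So the $\fm$-component of $\mu$ is smooth there, and $T_xM=(\fm\cdot x)\perp T_xM_L$. This proves the first claim.

Let $\xi=\mu(\bar x)\in s+\cN$. By \eqref{mom1}, $P(M)^\circ_{\bar x}$ consists of the functions supported over $M_L(\fo_a)$. For even $l$ this is $P(M_L)_{\bar x}$, as required.

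For odd $l$, the operators $\cay(\varpi^ay)$ and $\rho(v)$ commute. They make $P(M)^\circ_{\bar x}$ a Heisenberg module for $T=(\fm_k,\Omega_\xi)\perp T_{\bar x}M$. The contribution of $\bar x$ to $J_sQ_l(M)$ is $\Hom_T(\cH(T),P(M)^\circ_{\bar x})$. The subspace $I=\{(y,y\cdot\bar x):y\in\fm_k\}$ is isotropic, and $I^\perp/I=T_{\bar x}M_L$. By \eqref{mom2}, the $I$-invariants are the functions supported on $M_L(\fo_b)$, and these form $P(M_L)_{\bar x}$. The stabiliser of $\bar x$ in $L(k)$ preserves $\Omega_\xi$, so it has determinant $1$ on $I$. Now apply (W2).
\end{proof}

\subsection{The Weil representation over $\fo_l$}\label{weil}
For a unimodular symplectic lattice $(T,\Omega)$ we define
\[
\omega_l(T,\Omega)=Q_l\bigl(T,-\tfrac12\Omega(x,dx)\bigr).
\]
Here $S(x,y)=-\frac12\Omega(x,y)$. The operators $(E(v)\Phi)(x)=\psi_l(\frac12\Omega(v,x))\Phi(x-v)$, for $v\in T$, preserve $P(T)$ and commute with $\rho$. They satisfy
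\[
E(v)E(v')=\psi_l\bigl(\tfrac12\Omega(v,v')\bigr)E(v+v'),\qquad gE(v)g^{-1}=E(gv).
\]
Since $\dim\omega_l=|T/\varpi^lT|^{1/2}$, this is the irreducible Heisenberg module with a Weil representation. The $E(v)$ form a basis of $\End(\omega_l)$ which is permuted by $\Sp(T)$. Hence the character of $\omega_l$ has no zeros.

\begin{lemma}\label{weilinv}
Restrict $\omega_l=\omega_l(W,\Omega_c)$ to $G(W)(\fo_l)$. If $W$ is not split, then $\omega_l^{K^{l-1}}\cong\omega_{l-2}$. If $W=W^+\oplus W^-$ is split, then $\omega_l\cong\chi^l\otimes\C[W^+/\varpi^lW^+]$, and in the Grothendieck group
\[
\omega_l^{K^{l-1}}=2\,\chi\otimes\omega_{l-1}-\omega_{l-2}.
\]
\end{lemma}

\begin{proof}
The moment map is $u\mapsto-c^{-1}(u,\cdot)u$. If $\fO/(\varpi)$ is a field, it vanishes on $W_k$ only at $0$, so the invariants are $Q_l(W)_0$. For $l=2$ this is the trivial representation. For $l=3$ we have $P(W)_0=\C[W_k]$, and so $Q_3(W)_0\cong\omega_1$ by (W3). For $l\ge4$, the substitution $u=\varpi u'$ identifies $Q_l(W)_0$ with $Q_{l-2}(W)$.

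In the split case, $\alpha$ differs from the canonical form on $T^*W^+$ by the differential of an invariant function. The description of $\omega_l$ follows from Lemma \ref{cot}. It also holds for $l=0$ and, by (W2), for $l=1$. The group $K^{l-1}$ fixes each vector divisible by $\varpi$. Its other orbits are the primitive vectors modulo $\varpi^{l-1}$. The two kinds of orbits contribute $\C[W^+/\varpi^{l-1}]$ and $\C[W^+/\varpi^{l-1}]-\C[W^+/\varpi^{l-2}]$ respectively.
\end{proof}

\section{A description of $\Ind_H\nu$}\label{S4}

\subsection{Surgery}
The following operation is modelled on the effect of Dehn surgery on the linking form of a $3$-manifold. Let $R$ be an $\fo$-algebra and $A=(\fO\otimes R)[t]$. Let $*$ be the involution of $A$ that conjugates the coefficients and sends $t$ to $-t$. Let $\cK$ be the localisation of $A$ at the monic polynomials.

A \emph{linking module} is an $A$-module $E$ with a sesquilinear form $\la\,,\ra:E\times E\to\cK/A$ such that $\la w',w\ra^*=-\eps\la w,w'\ra$. An element $Y\in\fg(W)_R$ makes $W_R$ a linking module $(W,Y)$. Here $t$ acts by $Y$, and the form is the class of
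\[
\la w',w\ra_0=(w',(t-Y)^{-1}w)\in\cK .
\]
The form $(\,,)$ is recovered as the coefficient of $t^{-1}$ at infinity.

A \emph{framing} of $E$ is a pair $(u,r)\in E\times\cK^\times$ with $r^*=-\eps r$ and $r\equiv\la u,u\ra$ modulo $A$. Given a framing, put
\[
\cF=\{(w,\kappa)\in E\oplus\cK:\kappa\equiv\la u,w\ra\},\qquad E^\sharp=\cF/A(u,r),\qquad u^\sharp=[0,1].
\]
We call $E^\sharp$ the \emph{surgery} of $E$. It is a linking module for the form
\begin{equation}\label{form}
\la[w',\kappa'],[w,\kappa]\ra=\la w',w\ra+\eps\kappa'^*\kappa/r .
\end{equation}
This is well defined because $\eps r^*/r=-1$.

\begin{lemma}\label{surg}
\begin{enumerate}[label=(\alph*)]
\item The pair $(u^\sharp,\eps/r)$ is a framing of $E^\sharp$. The map $[[w,\kappa],\eps\kappa/r]\mapsto w$ is an isometry $E^{\sharp\sharp}\to E$, and it takes $u^{\sharp\sharp}$ to $\eps u$.
\item If $\phi=\phi^*$ is a unit of $A$, then $[w,\kappa]\mapsto[w,\phi\kappa]$ is an isometry between the surgeries along $(u,r)$ and $(\phi u,\phi^2r)$.
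\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) follows from \eqref{form}. The modules $\cF$ and $\cF^\sharp$ are both extensions of $E^\sharp$ by $A$. The map $(w,\kappa)\mapsto([w,\kappa],\eps\kappa/r)$ from $\cF$ to $\cF^\sharp$ sends $(u,r)$ to $(0,\eps)$, so it is an isomorphism. It sends $(0,1)$ to $(u^\sharp,\eps/r)$, and hence identifies $E=\cF/A(0,1)$ with $E^{\sharp\sharp}$. The two correction terms in \eqref{form} are $\eps\kappa'^*\kappa/r$ and $\kappa'^*\kappa/r^*$, and they cancel. Part (b) follows directly from the definitions.
\end{proof}

\begin{definition}
Let $(V,W,c)$ be a triple. An $R$-point of $M=M(V,W,c)$ is a quadruple $(X,Y,u,\iota)$ of the following kind. The elements $X\in\fg(V)_R$ and $Y\in\fg(W)_R$ have characteristic polynomials $f_V,f_W\in A$. The pair $(u,r)$, with
\[
r=c\,f_V/f_W,
\]
is a framing of $(W,Y)$. Finally, $\iota:(W,Y)^\sharp\to(V,X)$ is an isometry of linking modules.
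\end{definition}

The group $\Isom(V)\times\Isom(W)$ acts on $M$. Lemma \ref{surg}(a) gives an equivariant isomorphism
\begin{equation}\label{swap}
M(V,W,c)\cong M(W,V,\eps/c).
\end{equation}

\subsection{The form $\alpha$}\label{alpha}
Assume that $d\ge0$. At a point of $M$ we have $r=h+\la u,u\ra_0$, where $h\in A$ has degree $d$ and leading coefficient $c$, and $h^*=-\eps h$.

Conversely, start from any $(Y,u,h)$ of this kind and define $r$ by the same formula. The map $(w,P)\mapsto(w,\la u,w\ra_0+P)$ identifies $W_R\oplus A$ with $\cF$. In these terms $t(w,P)=(Yw,tP+(u,w))$, and $(u,r)$ becomes $(u,h)$. So the surgery is the direct sum of $W_R$ and a free $\fO\otimes R$-module on $u^\sharp,\dots,t^{d-1}u^\sharp$. It is also the cokernel of the matrix
\[
\begin{pmatrix}t-Y&u\\-(u,\cdot)&h\end{pmatrix},
\]
whose determinant is $f_Wr$. Its characteristic polynomial is therefore $f_Wr/c$. We have $\la u,w\ra_0=O(t^{-1})$ and $r=ct^d+\cdots$. By \eqref{form}, the two summands are thus orthogonal for the form given by the coefficient of $t^{-1}$. That form is the given one on $W_R$, and it is anti-triangular and unimodular on the second summand. It follows that \emph{$M$ is an $\Isom(V)$-torsor over the affine space of all $(Y,u,h)$}. In particular it is a smooth scheme.

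If $d=0$, identify $V$ with $W$ and write $\gamma$ for $\iota$. Then $X'=\gamma^{-1}X\gamma$ equals $Y-c^{-1}(u,\cdot)u$. Thus $(\gamma,X',u)$ identifies $M$ with $T^*G(V)\times W$, and we put
\[
\alpha=B(X,d\gamma\,\gamma^{-1})-\tfrac12\Omega_c(u,du).
\]

If $d\ge1$, put $j(w)=\iota[w,\la u,w\ra_0]$ and $e=\iota(u^\sharp)$. Then $j:W_R\to V_R$ is an isometric embedding, and
\begin{equation}\label{triple}
X^ie\perp jW\quad(i<d),\qquad(e,X^ie)=0\quad(i<d-1),\qquad(e,X^{d-1}e)=\eps/c .
\end{equation}

\begin{lemma}\label{slice}
Let $d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $M$ is the scheme of all $(X,j,e)$ satisfying \eqref{triple}.
\item Define $\tau\in\GL(V_R)$ by $\tau|_W=j$ and $\tau e_i=X^ie$. Let $\tau^\dagger$ be its adjoint. Put $\gamma=\tau(\tau^\dagger\tau)^{-1/2}$ and $X'=\gamma^{-1}X\gamma$. Then $\gamma\in\Isom(V)$ and $X'\in\zeta+\fg_{\ge0}$. The resulting map
\[
N\times M\to C=\Isom(V)\times(\zeta+\fg_{\ge-1}),\qquad(g,(X,j,e))\mapsto(\gamma g^{-1},gX'g^{-1}),
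\]
is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $(X,j,e)$, the vectors $X^ie$ with $i<d$ form a basis of $(jW)^\perp$. Put $Y=j^\dagger Xj$. The vector $Xjw-jYw$ is orthogonal to $jW$ and to $X^ie$ for $i\le d-2$. Hence it equals $(u,w)e$ for a unique $u\in W_R$. There is a unique $h$ of degree $d$ with leading coefficient $c$ such that $h(X)e\in jW$, and pairing with $jW$ gives $h(X)e=-ju$.

So $(w,P)\mapsto jw+P(X)e$ induces an isomorphism of $A$-modules $(W_R\oplus A)/A(u,h)\to V_R$. The determinant above gives $h+\la u,u\ra_0=cf_V/f_W$, and so $h^*=-\eps h$. The given form on $V_R$ and the one coming from the surgery are both $X$-invariant. They agree whenever one argument is $e$ or lies in $jW$. These vectors generate $V_R$ over $A$, so the two forms are equal. This constructs the inverse of $(X,Y,u,\iota)\mapsto(X,j,e)$.

(b) By \eqref{triple}, $\tau^\dagger\tau-1$ kills $W$, preserves $Z_d$ and raises weights by at least $2$. So the square root is given by the binomial series, which needs only $2^{-1}$, and $\gamma$ is an isometry. The operator $\tau^{-1}X\tau-\zeta$ does not lower weights, and hence neither does $X'-\zeta$.

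Now let $(\gamma_1,X_1)\in C$. Put $X=\gamma_1X_1\gamma_1^{-1}$ and $e=\gamma_1e_0$. For $i<d$, the vector $X_1^ie_0$ equals $e_i$ plus terms of higher weight. So there is a unique vector $jw\in\gamma_1(w+V_{>0})$ orthogonal to all the $X^ie$ with $i<d$. The triple $(X,j,e)$ satisfies \eqref{triple} and depends only on the $N$-orbit of $(\gamma_1,X_1)$. For this triple, $\gamma_1^{-1}\tau-1$ raises weights, so $\gamma_1^{-1}\gamma\in N$. Finally, the construction applied to $(\gamma,X')$ returns the triple from which $\gamma$ was made, because $\gamma e_0=e$ and $\gamma|_W=j$.
\end{proof}

For $d\ge1$ we put $\alpha=B(X,d\gamma\,\gamma^{-1})$. For $d<0$ we let $\alpha$ be the negative of the form transported by \eqref{swap}. In all cases $\alpha$ is invariant under $\Isom(V)\times\Isom(W)$, and the moment map is
\begin{equation}\label{mu}
\mu(X,Y,u,\iota)=(X,-Y).
\end{equation}
Indeed, the group acts on $\gamma$ by left and right translation, and for $d\geq1$ the $W$-block of $X'$ is $Y$. For $d=0$ the second term of $\alpha$ supplies the difference $X'-Y$.

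\begin{proposition}\label{model}
Let $l\geq2$. Then $M(V,W,c)$ is a phase space. For irreducible $\pi$ and $\sigma$, the multiplicity of $\pi\boxtimes\sigma^\vee$ in $Q_l(M(V,W,c))$ is $2m_l(\pi,\sigma)$ in the orthogonal case and $m_l(\pi,\sigma)$ otherwise.
\end{proposition}

\begin{proof}
Changing the sign of $\alpha$ replaces $Q_l$ by its dual, so we may assume that $d\ge0$. Let $\Gamma$ be the representation of $(G(V)\times G(W))(\fo_l)$ induced from the representation $\nu$ of $H(\fo_l)$. By Frobenius reciprocity, $\pi\boxtimes\sigma^\vee$ occurs $m_l(\pi,\sigma)$ times in $\Gamma$. For $d=0$, Lemma \ref{cot} gives $Q_l(M)=\C[G(V)(\fo_l)]\otimes\omega_l=\Gamma$.

Let $d\ge1$, and let $M^+\subset M$ be the part where $\gamma\in G(V)$. It is all of $M$ except in the orthogonal case, where $e\mapsto-e$ identifies it with its complement. We must show that $Q_l(M^+)\cong\Gamma$.

Write $T^*G(V)=G(V)\times\fg$, with the form $B(X',\gamma^{-1}d\gamma)$. Apply Lemma \ref{red} to the action of $N_2$ by right translation, with $\nu_0(g)=-B(\zeta,g-1)$. By Lemma \ref{slice}(b) we may take $M'=\cay(\fg_1)\cdot M^+\cong M^+\times\fg_1$. As a $G(W)$-module, $\fg_{\ge2}$ is a sum of trivial modules and copies of the $\fo$-module $W$. So the condition on determinants holds.

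For $g=\cay(y)$ with $y\in\fg_1$, we have $g^{-1}dg\equiv dy-\frac12[y,dy]$ modulo $\fg_{\ge3}$. Since $X'\in\zeta+\fg_{\ge0}$, the form on $M'$ is
\[
\alpha-B(X',g^{-1}dg)=\alpha+\tfrac12\Omega_\zeta(y,dy).
\]
Hence $M^+$ is a phase space. By Lemmas \ref{cot} and \ref{red}, the $\psi_l\circ\nu_0$-eigenspace in $\C[G(V)(\fo_l)]$ is $Q_l(M^+)\otimes\nu^\vee|_{G(W)}$. By the Stone--von Neumann theorem, the same eigenspace is $\Gamma\otimes\nu^\vee|_{G(W)}$. The character of $\nu$ has no zeros on $G(W)(\fo_l)$, so we may cancel it.
\end{proof}

\subsection{Uniqueness of $\alpha$}
Every space $V$ admits a conjugate-linear bijection $\vartheta_V$ with $(\vartheta_Vv,\vartheta_Vv')=(v',v)$. One may conjugate the coordinates in an orthogonal basis or, in the symplectic case, take $\pm1$ on two complementary Lagrangians. Given $\vartheta_V$ and $\vartheta_W$, define an automorphism $\vartheta$ of $M$, called a \emph{reversal}, by
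\begin{gather*}
\vartheta(X,Y,u,\iota)=(-\vartheta_VX\vartheta_V^{-1},\,-\vartheta_WY\vartheta_W^{-1},\,\vartheta_Wu,\,\iota'),\\
\iota'[\vartheta_Ww,-\eps\kappa^*]=\vartheta_V\iota[w,\kappa].
\end{gather*}
This is well defined because each of the three semilinear maps involved interchanges the arguments of the linking forms. It does not change $f_V$ and $f_W$.

\begin{lemma}\label{rev}
We have $\vartheta^*\alpha=-\alpha$.
\end{lemma}

\begin{proof}
Let $d\ge0$. Extend $\vartheta_W$ conjugate-linearly to a map $\vartheta_0$ on $W\perp Z_d$ by $e_i\mapsto-\eps(-1)^ie_i$. This again interchanges the arguments of the form. The reversal replaces $j$ by $\vartheta_Vj\vartheta_W^{-1}$ and $e$ by $-\eps\vartheta_Ve$. Thus it replaces $\gamma$ by $\vartheta_V\gamma\vartheta_0^{-1}$, and $B(X,d\gamma\,\gamma^{-1})$ changes sign. For $d=0$ so does $\Omega_c(u,du)$. Finally, the formula in Lemma \ref{surg}(a) shows that \eqref{swap} carries $\vartheta$ to the reversal defined by $-\eps\vartheta_V$ and $-\eps\vartheta_W$. This covers $d<0$.
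\end{proof}

Let $\cA(V,W)$ be the affine space of pairs $(f_V,f_W)$ of monic polynomials of degrees $\rk V$ and $\rk W$ satisfying $f^*=(-1)^{\deg f}f$.

\begin{lemma}\label{rigid}
Let $M'$ be a finite product of unramified Weil restrictions of schemes $M(V_i,W_i,c_i)$. Let $\cA$ be the corresponding product of the spaces $\cA(V_i,W_i)$, and let $\cA'\to\cA$ be \'etale. Let $\beta$ be a $1$-form on $M'\times_\cA\cA'$ which is invariant under all the isometry groups and vanishes on the vector fields of their action. If $\vartheta^*\beta=-\beta$ for a product $\vartheta$ of reversals, then $\beta=0$.
\end{lemma}

\begin{proof}
Consider one factor $M$, over the open set of $\cA(V,W)$ where $f_V$ and $f_W$ generate the unit ideal. This set is non-empty, since at most one of the two polynomials is forced to be odd.

Over this set, the form $P'^*Pr$ on $A/(f_W)$ is unimodular. The map $P\mapsto Pu$ from $A/(f_W)$ to $W_R$ preserves the forms, so it is an isomorphism. The surgery is then $A/(f_V)$, generated by $u^\sharp$, with the unimodular form $\eps P'^*P/r$. So a point of $M$ over $(f_V,f_W)$ is the same as a pair of isometries of spaces $A/(f_V)\to V_R$ and $A/(f_W)\to W_R$. Thus $M$ is an $\Isom(V)\times\Isom(W)$-torsor over this open set.

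Over the product of these open sets, $\beta$ is therefore pulled back from $\cA'$. As $\vartheta$ acts trivially on $\cA'$, we get $\beta=\vartheta^*\beta=-\beta$ there. By Section \ref{alpha} and \eqref{swap}, $M'\times_\cA\cA'$ is smooth over an affine space. The locus in question is the inverse image of a non-empty open subset of that space, so it is schematically dense. Hence $\beta=0$.
\end{proof}

\section{The factorization of $m_l(\pi,\sigma)$}\label{S5}

Fix a triple $(V,W,c)$ and lifts $s\in\fg(V)$, $s'\in\fg(W)$ as in Section \ref{jordan}. Let $L$ be the centraliser of $(s,-s')$ in $G(V)\times G(W)$. Put
\[
M=M(V,W,c),\qquad M'=\prod_\lambda\operatorname{Res}_{\fo_\lambda/\fo}M(V_\lambda,W_\lambda,c_\lambda).
\]
At a point of the cross-section $M_L$ we have $X=\bigoplus X_\lambda$ and $Y=\bigoplus Y_\lambda$. The characteristic polynomials $f_{V,\lambda}$ and $f_{W,\lambda}$ over $\fO_\lambda$ map both $M_L$ and $M'$ to
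\[
\cA=\prod_\lambda\operatorname{Res}_{\fo_\lambda/\fo}\cA(V_\lambda,W_\lambda).
\]
Let $x_0\in\cA(k)$ be the point at which $f_{V,\lambda}$ and $f_{W,\lambda}$ are powers of $t-\lambda$ for every $\lambda$. The $k$-points over $x_0$ are exactly those whose moment lies in $(s,-s')+\cN$.

\begin{proposition}\label{fact}
There are an \'etale map $\cA'\to\cA$, a point of $\cA'(k)$ over $x_0$, and an $L$-equivariant isomorphism of phase spaces over $\cA'$,
\[
M_L\times_\cA\cA'\cong M'\times_\cA\cA'.
\]
\end{proposition}

\begin{proof}
Put $F_\lambda=f_{V,\lambda}f_{W,\lambda}$. Let $\cA^\circ\subset\cA$ be the open set where the conjugates over $\fO$ of all the $F_\lambda$ are pairwise coprime. It contains $x_0$, because $t^{q^e}-t$ is separable. Over $\cA^\circ$, the operators $\ad X$ and $\ad Y$ are invertible on $\fm$.

Consider an $R$-point of $\cA^\circ$. Let $\hat A$ be the completion of $A$ at $f_Vf_W$, and let $A_\lambda$ be the completion of $(\fO_\lambda\otimes R)[t]$ at $F_\lambda$. Then
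\[
\hat A\cong\prod_\lambda A_\lambda
\]
as rings with involution. Under this isomorphism, the linking modules $(V,X)$ and $(W,Y)$ are the sums of the linking modules $(V_\lambda,X_\lambda)$ and $(W_\lambda,Y_\lambda)$. Both statements may be checked after an \'etale extension splitting the $\fO_\lambda$. There the first is the Chinese remainder theorem. The second holds because, in each factor, only one term of the trace $\tr_{\fO_\lambda/\fO}$ can have a pole.

Surgery may be computed over $\hat A$. Indeed, the coordinate $\kappa$ of an element of $\cF$ lies in $f_W^{-1}A$, and $A(u,r)$ contains $f_W(u,r)=(0,cf_V)$. The same holds for each $A_\lambda$, and Lemma \ref{surg}(b) remains valid over these rings. So a point of $M_L$ with given $X$ and $Y$ amounts to the following data for each $\lambda$: a vector $u_\lambda$ such that $(u_\lambda,r)$ is a framing of $(W_\lambda,Y_\lambda)$ over $A_\lambda$, and an isometry of the surgery with $(V_\lambda,X_\lambda)$.

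A point of $M'$ has the same description, with $r$ replaced by $r_\lambda=c_\lambda f_{V,\lambda}/f_{W,\lambda}$. The quotient $r/r_\lambda$ is a $*$-invariant unit of $A_\lambda$. Let $\cA'\to\cA^\circ$ be the scheme of families
\[
\phi_\lambda\in A_\lambda/(F_\lambda),\qquad\phi_\lambda^*=\phi_\lambda,\qquad\phi_\lambda^2=r/r_\lambda .
\]
Since $2\phi_\lambda$ is a unit, $\cA'$ is \'etale over $\cA^\circ$, and each $\phi_\lambda$ lifts uniquely to a $*$-invariant square root in $A_\lambda$. At $x_0$ we have $r/r_\lambda\equiv1$ modulo $t-\lambda$, by \eqref{clambda}. So $x_0$ lifts to $\cA'(k)$.

Over $\cA'$, replace $(u_\lambda,r)$ by $(\phi_\lambda^{-1}u_\lambda,r_\lambda)$ and use Lemma \ref{surg}(b). This gives an isomorphism of schemes $M_L\times_\cA\cA'\cong M'\times_\cA\cA'$. It preserves the $X_\lambda$ and $Y_\lambda$, and it is equivariant for all the groups $\Isom(V_\lambda)$ and $\Isom(W_\lambda)$.

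It remains to compare the two $1$-forms. Their difference $\beta$ is invariant. By \eqref{mu} they have the same moment map, so $\beta$ vanishes on the vector fields of the action. Choose maps $\vartheta_{V_\lambda}$ and $\vartheta_{W_\lambda}$, and let $\vartheta_V$ and $\vartheta_W$ be their direct sums. Because $\phi_\lambda^*=\phi_\lambda$, our isomorphism intertwines the resulting reversals. So $\vartheta^*\beta=-\beta$ by Lemma \ref{rev}, and $\beta=0$ by Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\pi$ and $\sigma$ have classes $s$ and $s'$, and put $J=J_{(s,-s')}$. By Lemma \ref{J}, the multiplicity of $\pi\boxtimes\sigma^\vee$ in $Q_l(M)$ equals that of
\[
J(\pi\boxtimes\sigma^\vee)=\boxtimes_\lambda(\pi_\lambda\boxtimes\sigma_\lambda^\vee)
\]
in $JQ_l(M)$. \'Etale maps preserve formal neighbourhoods. So Propositions \ref{cross} and \ref{fact} give
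\[
JQ_l(M)\cong\bigoplus_{\bar x\mapsto x_0}Q_l(M_L)_{\bar x}\cong\bigoplus_{\bar x\mapsto x_0}Q_l(M')_{\bar x}.
\]
By \eqref{mom1}, the last sum is the part of class $(s,-s')$ in
\[
Q_l(M')=\boxtimes_\lambda Q_l\bigl(M(V_\lambda,W_\lambda,c_\lambda)\bigr).
\]
Now apply Proposition \ref{model} to $M$ and to each factor. In the orthogonal case exactly one factor is orthogonal, namely $\lambda=0$, so the factor $2$ occurs once on each side.
\end{proof}

For a unitary or general linear group, let $\Wh(\pi)$ be the multiplicity for $W=0$. It is the dimension of the space of Whittaker functionals on $\pi$.

\begin{corollary}
For unitary and general linear groups and $l\ge2$, we have $\Wh(\pi)=\prod_\lambda\Wh(\pi_\lambda)$. If the orbits of $\pi$ and $\sigma$ have no common eigenvalue, then $m_l(\pi,\sigma)=\Wh(\pi)\Wh(\sigma)$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{A} for $W=0$. In the second, one of $V_\lambda$ and $W_\lambda$ is zero for every $\lambda$. So each factor in Theorem \ref{A} is $\Wh(\pi_\lambda)$ or $\Wh(\sigma_\lambda)$.
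\end{proof}

\section{Multiplicities for representations of Howe type}\label{S6}

We first show that the Jordan decomposition commutes with tensoring by representations of smaller length. The proof is a stationary phase argument, of the kind used for supercuspidal characters in \cite{AS}.

\begin{proposition}\label{proj}
Let $l\ge2$. Let $\Pi$ be a representation of $G(\fo_l)$ in which $K^{l-1}$ acts only through conjugates of the semisimple element $s$. For every representation $\tau$ of $G(\fo_{l-1})$,
\[
J_s(\Pi\otimes\tau)\cong J_s(\Pi)\otimes\tau|_{L}.
\]
\end{proposition}

\begin{proof}
Let $\Theta$ be the character of $L(\fo_l)K^1$ on the $s$-eigenspace of $K^{l-1}$ in $\Pi$. Fix $g\in L(\fo)$. We show that the trace of $g$ on $J_s\Pi$ is $\Theta(g)$ times a number independent of $\Pi$. This suffices, because tensoring with $\tau$ multiplies $\Theta$ by the character of $\tau$.

For $b\le i\le l-1$, let $\Theta_i$ be the average of $\Theta(g(1+y))$ over $y\in\varpi^i\fm$. Then $\Theta_{l-1}=\Theta(g)$, and $\Theta_b$ is the trace of $g$ on $\Pi^\circ$. The trace on $J_s\Pi$ is $\Theta_b$ for even $l$. For odd $l$ it is $\Theta_b$ divided by the trace on $\cH(\fm_k,\Omega_s)$, which is non-zero by (W3). So it is enough to show, for $b\le i\le l-2$, that $\Theta_i$ is $\Theta_{i+1}$ times a number independent of $\Pi$.

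Put $i'=l-1-i$, so that $1\le i'<i$. On $\fm$, put $D=1-\Ad(g)^{-1}$ and $\Omega(y,z)=B(s,[y,z])$. The form $\Omega$ is unimodular and invariant under $\Ad(g)$. Let $y\in\varpi^i\fm$, and let $z\in\varpi^{i'}\fm$ satisfy $Dz\in\varpi^i\fm$. Since $2i\ge l$ and $i+2i'\ge l$, in $G(\fo_l)$ we have
\begin{align*}
\cay(z)^{-1}g(1+y)\cay(z)&=g\cay(z-Dz)^{-1}(1+y)\cay(z)\\
&=g\,(1+y+Dz)\bigl(1+[y+\tfrac12Dz,z]\bigr).
\end{align*}
The last factor lies in $K^{l-1}$, and it depends on $y$ only modulo $\varpi^{i+1}$. Let $\Psi(y)$ be the average of $\Theta(g(1+y'))$ over $y'\in y+\varpi^{i+1}\fm$. Then
\begin{equation}\label{quasi}
\Psi(y)=\psi_l\bigl(\Omega(y+\tfrac12Dz,z)\bigr)\,\Psi(y+Dz).
\end{equation}

Consider the lattice $\Lambda=D(\varpi^{i'}\fm)+\varpi^{i+1}\fm$. The adjoint of $D$ for $\Omega$ is $-\Ad(g)D$. So the annihilator of $\Lambda$ for $\psi_l\circ\Omega$ is
\[
\{z\in\varpi^{i'}\fm:Dz\in\varpi^{i+1}\fm\}.
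\]
For such $z$, \eqref{quasi} reads $\Psi(y)=\psi_l(\Omega(y,z))\Psi(y)$. Hence $\Psi(y)=0$ unless $y\in\Lambda$. If $y\in\Lambda\cap\varpi^i\fm$, write $y\equiv Dz$ modulo $\varpi^{i+1}$ with $z\in\varpi^{i'}\fm$. Then \eqref{quasi} at $0$ gives $\Psi(y)=\psi_l(-\frac12\Omega(Dz,z))\Psi(0)$. As $\Theta_i$ is the average of $\Psi$ and $\Theta_{i+1}=\Psi(0)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $d_\lambda\geq0$. The determinant is trivial on $N$, and on $G(W_\lambda)$ the determinants of $V_\lambda$ and $W_\lambda$ agree. So $m_l(\pi_\lambda,\sigma_\lambda)=m_l(\pi'_\lambda,\sigma'_\lambda)$. The last congruence subgroups act trivially on $\pi'_\lambda$ and $\sigma'_\lambda$, and so we may replace $\nu$ by its invariants under $H\cap K^{l-1}$.

If $d_\lambda\ge2$, then $N_2\cap K^{l-1}$ acts on $\nu$ by a non-trivial character, and there are no invariants. If $d_\lambda=1$, then $\nu$ is trivial. If $d_\lambda=0$, the invariants are given by Lemma \ref{weilinv}. This proves the first formula.

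Now let $d=0$, and identify $V$ with $W$. The representations $\sigma$ and $\sigma\otimes\omega_{l-1}$ involve the same characters of $K^{l-1}$. So $w_l(\pi,\sigma)=0$ unless $s$ and $s'$ are conjugate, and this means that all $d_\lambda$ vanish. In that case take $s'=s$, so that $c_\lambda=c$. By Lemma \ref{J} and Proposition \ref{proj},
\[
w_l(\pi,\sigma)=\dim\Hom_{L(\fo_l)}\bigl(J_s\pi,\,J_s\sigma\otimes\omega_{l-1}|_L\bigr).
\]
The restriction of $\omega_{l-1}$ to $L$ is the product of the representations $\omega_{l-1}(W_\lambda,\Omega_c)$. Cancelling the characters $\eta_\lambda$ gives $\prod_\lambda m_{l-1}(\pi'_\lambda,\sigma'_\lambda)$.
\end{proof}

\begin{lemma}\label{tori}
Let $l\ge1$, and suppose that $G(V)$ and $G(W)$ are tori. If $\rk V=\rk W=1$, let $n$ be the conductor of $\pi\sigma^{-1}\chi^l$. Then $m_l(\pi,\sigma)$ equals $l-n+1$ in the split case and $\frac12(1+(-1)^{l-n})$ in the non-split case. For all other ranks, $m_l(\pi,\sigma)=1$.
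\end{lemma}

\begin{proof}
For the other ranks, $|d|\le1$ and the smaller group is trivial, so $H=1$ and $\dim\nu=1$. For ranks $(1,1)$, the number $m_l(\pi,\sigma)$ is the multiplicity of $\pi\sigma^{-1}\chi^l$ in $\chi^l\otimes\omega_l$.

In the split case, Lemma \ref{weilinv} gives $\chi^l\otimes\omega_l=\C[\fo_l]=\bigoplus_{i=0}^l\C[\fo_i^\times]$, where $\fo_0^\times$ is trivial. A character of conductor $n$ occurs once in each summand with $i\ge n$.

In the non-split case, $\omega_1$ is the sum of all the characters other than $\chi$ \cite{Ge}. For $l\ge2$, Theorem \ref{A} applied to a character of conductor $l$ and the trivial character shows that each character of conductor $l$ occurs once in $\omega_l$. The rest of $\omega_l$ is $\omega_{l-2}$, by Lemma \ref{weilinv}. By induction, $\chi^l\otimes\omega_l$ is the sum of the characters of conductor $l,l-2,l-4,\dots$.
\end{proof}

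Corollary \ref{D} follows at once from Theorem \ref{A} and Lemma \ref{tori}.

\begin{proof}[Proof of Theorem \ref{Cthm}]
Twisting by $\chi$ commutes with the Jordan decomposition. So it preserves Howe type and does not change the lattices in the tree. We claim that $m_l$, and $w_l$ when it is defined, vanish if some vertex other than the root has $|d_v|\ge2$. If that vertex is a child of the root, this follows from Theorems \ref{A} and \ref{B}. Otherwise it lies strictly below a child, and the factor of that child vanishes by induction on $l$. This proves (a).

For (b), let $v$ be a vertex whose representations have length $i$. Put $e_v=m_i(\pi_v,\sigma_v)$ if $\delta(v)$ is even, and $e_v=w_i(\pi_v,\sigma_v)$ if $\delta(v)$ is odd. Suppose that $v$ is not a leaf. If $\delta(v)$ is even, Theorems \ref{A} and \ref{B} say that $e_v$ is the product of the $e_{v'}$ over the children $v'$ of $v$. If $\delta(v)$ is odd, the last statement of Theorem \ref{B} says the same when all the children have $d_{v'}=0$, and it gives $e_v=0$ otherwise. Passing from the root to the leaves proves (b).

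Part (c) follows from (a), (b) and Lemma \ref{tori} for $l=1$.
\end{proof}

\begin{example}
Take $(\SO_6,\SO_3)$ and $l\ge2$. Let $\pi$ be regular semisimple with two non-split eigenvalues $\lambda$ and $\lambda'$, of degrees $2$ and $4$ over $k$. Let $\sigma$ be any irreducible representation of $\SO_3(\fo_l)$, of class $s'$. Theorem \ref{A} and Lemma \ref{tori} give the whole degenerate Whittaker space of $\pi$.
\begin{itemize}
\item If $s'=0$, then $m_l(\pi,\sigma)$ is the dimension of the Whittaker space of $\sigma$.
\item If $s'\ne0$ and $\lambda$ is not an eigenvalue of $s'$, then $\sigma$ occurs once.
\item If $\lambda$ is an eigenvalue of $s'$, then $\sigma$ occurs once when $n_\lambda\equiv l\pmod2$, and does not occur otherwise.
\end{itemize}
For $l=2$, exactly one $\sigma$ of the last kind occurs. This agrees with the description for $\GL_4(\fo_2)$ obtained in \cite[\S6]{PP1}.
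\end{example}

\begin{thebibliography}{99}

\bibitem{AS} J.~D. Adler and L.~Spice, Supercuspidal characters of reductive $p$-adic groups, \emph{Amer. J. Math.} 131 (2009).

\bibitem{AOPS} A.-M. Aubert, U.~Onn, A.~Prasad and A.~Stasinski, On cuspidal representations of general linear groups over discrete valuation rings, \emph{Israel J. Math.} 175 (2010).

\bibitem{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, Relative Langlands duality, arXiv:2409.04677.

\bibitem{Ch} Z.~Chen, Jordan induction for $\GL_n(\mathcal O)$, arXiv:2609.35393.

\bibitem{GGP1} W.~T. Gan, B.~H. Gross and D.~Prasad, Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups, \emph{Ast\'erisque} 346 (2012).

\bibitem{GGP2} W.~T. Gan, B.~H. Gross and D.~Prasad, Restrictions of representations of classical groups: examples, \emph{Ast\'erisque} 346 (2012).

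\bibitem{GW} W.~T. Gan and B.~P.~J. Wang, Generalised Whittaker models as instances of relative Langlands duality, \emph{Adv. Math.} (2025).

\bibitem{Ge} P.~G\'erardin, Weil representations associated to finite fields, \emph{J. Algebra} 46 (1977).

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.

\bibitem{GH} S.~Gurevich and R.~Hadani, Quantization of symplectic vector spaces over finite fields, \emph{J. Symplectic Geom.} 7 (2009).

\bibitem{Hi} G.~Hill, A Jordan decomposition of representations for $\GL_n(\mathcal O)$, \emph{Comm. Algebra} 21 (1993).

\bibitem{Ho} R.~Howe, Tamely ramified supercuspidal representations of $\GL_n$, \emph{Pacific J. Math.} 73 (1977).

\bibitem{HN} Y.~Hu and P.~D. Nelson, Subconvex bounds for $U_{n+1}\times U_n$ in horizontal aspects, arXiv:2309.06314.

\bibitem{LN1} B.~Liu and S.~Nie, An explicit decomposition of higher Deligne--Lusztig representations, arXiv:2506.12918.

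\bibitem{LN2} B.~Liu and S.~Nie, Symmetric spaces over a finite ring, arXiv:2608.17765.

\bibitem{LW} D.~Liu and Z.~Wang, On the Gan--Gross--Prasad problem for finite unitary groups, arXiv:1908.11679.

\bibitem{NT} H.~Nakajima and Y.~Takayama, Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$, \emph{Selecta Math.} 23 (2017).

\bibitem{Ni} S.~Nie, Decomposition of higher Deligne--Lusztig representations, arXiv:2406.06430.

\bibitem{PP1} A.~Parashar and S.~P. Patel, On degenerate Whittaker space for $\GL_4(\fo_2)$, arXiv:2407.21165.

\bibitem{PP2} A.~Parashar and S.~P. Patel, On the degenerate Whittaker space for some induced representations of $\GL_4(\fo_2)$, arXiv:2508.10796.

\bibitem{PS} S.~P. Patel and P.~Singla, A multiplicity one theorem for groups of type $A_n$ over discrete valuation rings, \emph{Proc. Amer. Math. Soc.} 150 (2022).

\bibitem{Pr} D.~Prasad, The space of degenerate Whittaker models for general linear groups over a finite field, \emph{Internat. Math. Res. Notices} (2000), no.~11.

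\bibitem{Re} M.~Reeder, On the restriction of Deligne--Lusztig characters, \emph{J. Amer. Math. Soc.} 20 (2007).

\bibitem{Th} E.~Thoma, Die Einschr\"ankung der Charaktere von $\GL(n,q)$ auf $\GL(n-1,q)$, \emph{Math. Z.} 119 (1971).

\bibitem{Wa} Z.~Wang, Lusztig correspondence and the Gan--Gross--Prasad problem, arXiv:2104.14473.

\bibitem{Yu} J.-K. Yu, Construction of tame supercuspidal representations, \emph{J. Amer. Math. Soc.} 14 (2001).

\end{thebibliography}

\end{document}
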